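# Exact cancellation and sign reversal of the quantum anomaly in two-dimensional Fermi gases of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum anomaly shifts the breathing mode of a two-dimensional Fermi gas away from twice the trapping frequency. Numerical results for up to six atoms, and approximate many-body theories, indicate that a negative effective range $R_s$ weakens this shift. Here we treat arbitrary particle numbers analytically. We prove that the anomaly, integrated over the logarithm of the trapping frequency, is exactly zero for every $R_s<0$, although it is positive for $R_s=0$. At weak coupling we obtain the leading shift in closed form for every particle number. It changes sign at a critical range that tends to $k_F^2R_s=-8/3$ in the many-body limit. At large range, the peak anomaly falls as $1/|R_s|$ with a coefficient independent of particle number, and moves to the molecular side of the crossover.

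---

A contact interaction in two dimensions (2D) has no length scale at the classical level. The resulting $SO(2,1)$ symmetry fixes the breathing frequency in a trap of frequency $\omega$ at $\omega_B=2\omega$ [1]. Renormalization introduces a scattering length and shifts the mode [2]. For a zero-range Fermi gas, this quantum anomaly is predicted to approach 10% [3–5].

The measured shifts are only a few percent [6,7]. Approximate many-body theories attribute much of the difference to the axial confinement, which induces a negative effective range [8–10]. Yin, Hu and Liu [11] tested this numerically for two, four and six atoms with $k_F^2|R_s|\lesssim1$. They found that the peak anomaly decreases and moves towards weak coupling, and they extrapolated to many particles. Analytic work includes general contact and range relations [12], the spectrum at first order in the coupling, where the anomaly is absent [13], and a model with a single hyperangular channel [14]. We know of no exact evaluation of the range dependence at arbitrary particle number.

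In this Letter we give three such results. First, a nonperturbative identity shows that any negative effective range cancels the integrated anomaly completely. Second, we find the weak-coupling anomaly for every particle number and at nonzero temperature, which removes the need for extrapolation in that regime. Finally, we solve the crossover at large range, where the drift of the peak found in Ref. [11] is reversed. Frequencies below $2\omega$ are familiar from the crossover to three dimensions [6–8]. We show that they are unavoidable in the strictly 2D model. All derivations are in the Supplemental Material (SM).

*Model Hamiltonian.* — We set $\hbar=m=k_B=1$ and write the $s$-wave phase shift as

$$\cot\delta(k)=\frac{2}{\pi}\ln(ka)+\frac{1}{\pi}R_sk^2,\qquad R_s\le0. \tag{1}$$

In the notation of Ref. [11], $a=e^{\gamma}a_{2D}/2$ with $\gamma$ Euler's constant, and $R_s$ agrees with the integral definition given there. The dimer binding energy obeys $\ln(E_ba^2)+|R_s|E_b=0$.

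Equation (1) is exact in the two-channel model [8,9],

$$\mathcal H=\int d^2x\Big\{\sum_\sigma\psi_\sigma^\dagger h\psi_\sigma+b^\dagger(h_b+\Delta_0)b+g\big[b^\dagger(x)\psi_\downarrow(u_x)\psi_\uparrow(u_x)+{\rm H.c.}\big]\Big\}. \tag{2}$$

Here $h=-\nabla^2/2+\omega^2x^2/2$ acts on atoms, $h_b=-\nabla^2/4+\omega^2x^2$ acts on closed-channel molecules, and $g=\sqrt{4\pi/|R_s|}$. We write $\psi_\sigma(v)=\int\bar v\,\psi_\sigma$, and $u_x$ is a real, smoothed delta function centered at $x$. As usual, the model is defined by removing the smoothing while tuning $\Delta_0$ to keep $a$ fixed, and we take the existence of this limit for granted. The case $R_s=0$ is the contact interaction.

We consider $N$ atoms of each spin, including those bound in molecules. With $a_{\rm ho}=\omega^{-1/2}$ and $k_F^2=\sqrt{8N}\,\omega$, the dimensionless parameters are

$$L=\ln(2\omega a^2)=2\ln(k_Fa)-\tfrac12\ln(2N),\qquad \rho=|R_s|\omega .$$

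Oscillator shell $j=1,2,\dots$ has energy $j\omega$ and contains $j$ orbitals. If $k$ atoms of each spin lie in the first incomplete shell $p$, the ideal gas has energy $\mathcal E_N\omega$, where

$$N=\tfrac12p(p-1)+k,\qquad \mathcal E_N=\tfrac13p(p-1)(2p-1)+2kp,\qquad 0\le k<p. \tag{3}$$

*Breathing mode frequency.* — As in Refs. [8,9,11], we use the sum-rule frequency [15]

$$\omega_B^2=-2\langle Q\rangle\left[\frac{\partial\langle Q\rangle}{\partial\omega^2}\right]^{-1},\qquad Q=\tfrac12\sum_i m_ir_i^2 .$$

In the ground state, it bounds from above the lowest frequency excited by $Q$. Let $E_N(\omega)$ be the ground-state energy, and let primes denote $\omega$ derivatives at fixed $a$ and $R_s$. The Hellmann–Feynman theorem gives $E_N'=2\omega\langle Q\rangle$, so

$$\mathcal A\equiv1-\frac{4\omega^2}{\omega_B^2}=\frac{\omega E_N''}{E_N'}=\frac{d\ln E_N'}{d\ln\omega}. \tag{4}$$

At zero range this is equivalent to Eq. (23) of Ref. [5]. We call $\mathcal A$ the anomaly. When it is small, $\omega_B\simeq(2+\mathcal A)\omega$.

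Our first result is an area rule. For every $N$ and $a$,

$$\boxed{\ \int_0^\infty\mathcal A\,\frac{d\omega}{\omega}=\begin{cases}\ln(\mathcal E_N/N)>0,&R_s=0,\\[2pt]0,&R_s<0.\end{cases}\ } \tag{5}$$

The left side is twice the area under $\mathcal A$ plotted against $\ln(k_Fa)$ at fixed $R_s/a^2$. A level crossing, should one occur, enters through the jump of $\ln E_N'$.

At zero range the integral equals $\ln2$, $\ln3$ and $\ln(10/3)$ for two, four and six atoms, and grows as $\frac12\ln N$. An arbitrarily small negative range removes all of it. Every upward shift is then compensated by a downward shift at other trapping frequencies.

The reason is that both ends of the integral describe $N$ free bosons. A very weak trap holds $N$ dimers. A very tight trap holds $N$ closed-channel molecules, since a molecule has less zero-point energy than two atoms. To make this a proof, one must exclude bound clusters of any size. We do so through the inequality

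$$E_N(\omega)\ge N E_1(\omega), \tag{6}$$

valid for all $N$, $\omega$, $a$ and $R_s\le0$ (SM, Secs. I and II). Stability of equal-mass fermions with point interactions is the subject of a very recent preprint [16]. We have not compared its proof with ours, and claim no priority for the zero-range case of Eq. (6) or for the auxiliary inequality (S1).

Our second result locates the sign change at weak coupling. For $L\to\infty$ at any fixed $N$ and $\rho$ (SM, Secs. III and IV),

$$\boxed{\ \frac{\omega_B}{\omega}=2+\frac{1-s_N\,k_F^2|R_s|}{L^2}+O(L^{-3}),\qquad s_N=\frac{N(N+1)+2k(p-k)}{\sqrt{2N}\,\mathcal E_N}.\ } \tag{7}$$

No expansion in $R_s$ is made. At $R_s=0$ the shift has the known many-body form [3] for every $N$. It is negative when $k_F^2|R_s|>1/s_N$.

| $N$ | 1 | 2 | 3 | 4 | 6 | 10 | $\infty$ |
|---|---|---|---|---|---|---|---|
| $s_N$ | 0.707 | 0.667 | 0.490 | 0.530 | 0.433 | 0.410 | 3/8 |
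| critical range $1/s_N$ | 1.41 | 1.50 | 2.04 | 1.89 | 2.31 | 2.44 | 8/3 |

Equation (7) also determines the finite-size effects. With shell filling $\theta=k/p$,

$$s_N=\frac38\left[1+\frac{15+52\,\theta(1-\theta)}{16N}+O(N^{-3/2})\right]. \tag{8}$$

The correction is of order $1/N$, as assumed in Ref. [11], but its coefficient oscillates with the filling. The main extrapolation of that work is linear in $1/N$ through $N=2$ and $3$. Applied to the exact coefficients, it gives $3s_3-2s_2=0.136$ instead of $0.375$, and so misses almost two thirds of the weak-coupling range effect. The closed-shell extrapolation through $N=1$ and $3$, considered in its supplement, gives $0.381$.

Our third result covers the crossover at large range, where the channel coupling is a small parameter [17]. Let $\rho\to\infty$ at fixed $N$ and fixed $\nu=L/\rho$, which is the molecular detuning in units of $\omega$. For $\nu<1$ (SM, Sec. VI),

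$$\mathcal A=\frac{\Phi(\nu)}{\rho}+O(\rho^{-2}),\qquad \Phi(\nu)=-1-4\nu\sum_{n=0}^\infty\frac{2n+1}{(2n+1-\nu)^3}, \tag{9}$$

independently of $N$. For $\nu>1$ the limit of $\rho\mathcal A$ depends on $N$, but is always negative. The expansion excludes the isolated thresholds $\nu=1,3,5,\dots$, at which a shell converts into molecules.

We have $\Phi<0$ for $0\le\nu<1$, $\Phi(-\infty)=0$, and

$$\Phi(-1)=\frac{\pi^2}{6}-1-\frac{\zeta(3)}{2}\simeq0.044>0 .$$

The limiting curve therefore attains its maximum at a finite $\nu_*<0$, which is the same for all $N$. This peak has height $\Phi(\nu_*)a_{\rm ho}^2/|R_s|$ and lies at $\ln(k_Fa)\simeq\nu_*\rho/2$. The decrease seen in Ref. [11] thus ends in a $1/|R_s|$ law, but the peak ultimately moves to the molecular side. Equation (9) also gives the negative tail in the area rule: as $\omega\to\infty$, $\nu\to0$ and $\mathcal A\simeq-1/\rho$.

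*Comparison with experiments.* — The measurements [6,7] have $k_F^2|R_s|\simeq0.62$ and $t=T/T_F\simeq0.1$–$0.2$, where $T_F=k_F^2/2$. Temperature alone reduces the anomaly [18], and Ref. [11] suggested that the two effects combine. We can evaluate them together at weak coupling. The large-$N$ limit of the leading coefficient is (SM, Sec. V)

$$L^2\mathcal A\to\frac{\mu^3+6\zeta(3)t^3-\frac38k_F^2|R_s|}{\mu^3+\pi^2t^2\mu},\qquad \mu=\sqrt{1-\pi^2t^2/3}, \tag{10}$$

up to terms exponentially small in $1/t$. At the experimental range, Eq. (10) gives $0.77$, $0.69$ and $0.54$ for $t=0$, $0.1$ and $0.2$. Range and temperature together can thus nearly halve the weak-coupling anomaly.

Our expansions do not give the peak height at strong coupling and moderate range, where numerical work such as Ref. [11] remains necessary. Moreover, the cancellation in Eq. (5) involves ranges larger than confinement alone can supply.

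A narrow Feshbach resonance with range parameter $R^*$ provides larger values. Replacing $1/a_{3D}$ by $1/a_{3D}+R^*k^2$ in the quasi-2D scattering amplitude [19] gives $|R_s|=a_z^2\ln2+\sqrt{2\pi}\,a_zR^*$, with $a_z$ the axial oscillator length. For six weakly interacting atoms, Eq. (7) predicts a negative shift once $|R_s|>5a_{\rm ho}^2/12$.

*Conclusions.* — For every particle number, a negative effective range cancels the integrated quantum anomaly exactly and makes it change sign. We have found the critical range at weak coupling, its finite-size and thermal corrections, and a universal form of the peak at large range. These results extend the numerical trend for six atoms to gases of any size, and provide exact limits for future calculations and microtrap experiments.

---

# Supplemental Material

## I. Lower bound on the energy

Let $\Psi$ be any normalized state. Define its one-body density matrices by $\langle v|\gamma_\sigma|v\rangle=\|\psi_\sigma(v)\Psi\|^2$. We first show that, for real $u$,

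$$\|\psi_\downarrow(u)\psi_\uparrow(u)\Psi\|^2\le\langle u|\sqrt{\gamma_\uparrow}|u\rangle\,\langle u|\sqrt{\gamma_\downarrow}|u\rangle. \tag{S1}$$

We treat a pair amplitude as an operator, in the spirit of Yang and Lieb [20]. For a unit vector $\chi$, let $q$ be the operator with kernel $q(x,y)=\langle\chi|\psi_\downarrow(y)\psi_\uparrow(x)|\Psi\rangle$. Fermi statistics gives $\|\psi_\downarrow^\dagger(w)\chi\|\le\|w\|$, and hence

$$|\langle v|q|\bar w\rangle|=|\langle\chi|\psi_\downarrow(w)\psi_\uparrow(v)|\Psi\rangle|\le\|w\|\,\langle v|\gamma_\uparrow|v\rangle^{1/2}.$$

Therefore $qq^\dagger\le\gamma_\uparrow$. Exchanging the spins gives $q^\dagger q\le\bar\gamma_\downarrow$, where the bar denotes complex conjugation.

The Cauchy–Schwarz inequality, applied to the singular value decomposition of $q$, gives

$$|\langle u|q|u\rangle|^2\le\langle u|\sqrt{qq^\dagger}|u\rangle\,\langle u|\sqrt{q^\dagger q}|u\rangle .$$

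The square root is operator monotone and $u$ is real, so this is at most the right side of Eq. (S1). Choosing $\chi$ parallel to $\psi_\downarrow(u)\psi_\uparrow(u)\Psi$ proves Eq. (S1).

Now set $\beta(x)=\|b(x)\Psi\|$ and $S_\sigma(x)=\langle u_x|\sqrt{\gamma_\sigma}|u_x\rangle$. By Eq. (S1), the coupling energy is at least

$$-2g\int\beta\sqrt{S_\uparrow S_\downarrow}\ \ge\ -g\int\beta\,(S_\uparrow+S_\downarrow).$$

Since $|\nabla\beta|\le\|\nabla b(x)\Psi\|$ [21], the molecular energy is at least $\langle\beta|h_b+\Delta_0|\beta\rangle$. Hence

$$\langle\mathcal H\rangle\ge\frac12\sum_\sigma\left[2\,{\rm Tr}(h\gamma_\sigma)+\langle\beta|h_b+\Delta_0|\beta\rangle-2g\int\beta S_\sigma\right].$$

Because $h$ is real, each bracket is exactly the expectation value of $\mathcal H$ in an unnormalized two-atom state. Its open-channel wave function is the kernel $\sqrt{\gamma_\sigma}(x,y)$, and its closed-channel wave function is $-\beta(x)$. Its squared norm is ${\rm Tr}\,\gamma_\sigma+\int\beta^2=N$. Each bracket is therefore at least $NE_1$.

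This proves Eq. (6) for every smoothing, and thus in the limit. For a contact attraction of bare strength $U$, Eq. (S1) bounds the interaction energy below by $-\frac U2\int(S_\uparrow^2+S_\downarrow^2)$, with the same conclusion.

For two atoms, the center of mass contributes $\omega$ and the relative trapping potential is nonnegative. Thus

$$E_N\ge N(\omega-E_b). \tag{S2}$$

## II. Upper bound and the area rule

Let $\epsilon(\ell)$ be the lowest relative energy of an untrapped pair with a hard wall at separation $\ell$. Let $D^\dagger(X)$ create this pair with center $X$. For $\ell\ll a_{\rm ho}$ we use the trial state

$$\Psi=\int d^{2N}X\,\prod_i e^{-\omega X_i^2}\prod_{i<j}\eta(|X_i-X_j|)\prod_iD^\dagger(X_i)|0\rangle .$$

Here $\eta(r)=0$ for $r\le3\ell$, $\eta(r)=\ln(r/3\ell)/\ln(r_1/3\ell)$ up to $r_1=\sqrt{3\ell a_{\rm ho}}$, and $\eta=1$ beyond.

Constituents of different pairs are at least $2\ell$ apart. Different pairs therefore do not interact. Each atom also has a unique partner, so all terms that exchange partners vanish.

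The Gaussians are ground states of $h_b$ and contribute $N\omega$. The extra center-of-mass energy comes only from gradients of $\eta$, and $\int d^2r\,|\nabla\eta|^2=2\pi/\ln(r_1/3\ell)$. The normalized Gaussian density is at most $2\omega/\pi$, and the relative loss of norm vanishes as $r_1/a_{\rm ho}\to0$. The relative trapping energy of a pair is at most $\omega^2\ell^2/4$. With a constant $C_N$, we obtain

$$E_N\le N\left[\omega+\epsilon(\ell)+\frac{\omega^2\ell^2}{4}\right]+\frac{C_N\,\omega}{\ln(a_{\rm ho}/\ell)}. \tag{S3}$$

For $\omega\to0$, choose $\ell=\sqrt{a\,a_{\rm ho}}$. Then $\epsilon(\ell)+E_b$ is exponentially small in $\ell$. Equations (S2) and (S3) give $E_N=-NE_b+N\omega+o(\omega)$.

For $\omega\to\infty$ and $R_s<0$, choose $\ell=a_{\rm ho}^2/a$. By Eq. (1), a pair of energy $\epsilon$ has the short-distance wave function $\ln(r/a_{2D})+|R_s|\epsilon/2$. Its vanishing at the wall gives

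$$\epsilon(\ell)\simeq\frac{2}{|R_s|}\ln\frac{a_{2D}}{\ell}=O(\ln\omega).$$

The short-distance form is valid up to the wall because $\epsilon\ell^2\to0$. The two bounds now give $E_N=N\omega+o(\omega)$.

For $\omega\to\infty$ and $R_s=0$, the only coupling is $1/L\to0$ (Sec. III), so $E_N=\mathcal E_N\omega+o(\omega)$.

It remains to differentiate these limits. The energy is concave in $\omega^2$, since $\mathcal H$ is linear in $\omega^2$. Hence, for every $\lambda>0$,

$$E_N(\lambda\omega)-E_N(\omega)\le\tfrac12(\lambda^2-1)\,\omega E_N'(\omega).$$

If $E_N={\rm const}+z\omega+o(\omega)$, this reads $(\lambda-1)z+o(1)\le\frac12(\lambda^2-1)E_N'$. Taking the limit in $\omega$, and then $\lambda\to1$ from each side, gives $E_N'\to z$.

Thus $E_N'(0^+)=N$ in both cases. At the other end, $E_N'(\infty)=N$ for $R_s<0$ and $E_N'(\infty)=\mathcal E_N$ for $R_s=0$. Integrating Eq. (4) proves Eq. (5).

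## III. Weak-coupling expansion

The relative $s$-wave levels of a free trapped pair have energies $e_n\omega$, with $e_n=2n+1$. Each has probability density $\omega/2\pi$ at contact. Summing the molecular self-energy over these levels and matching to Eq. (1) gives the two-body $T$ matrix at relative energy $\epsilon$,

$$T(\epsilon)=-\frac{4\pi}{L+\psi\!\left(\frac12-\frac{\epsilon}{2\omega}\right)-|R_s|\epsilon}. \tag{S4}$$

Here $\psi$ without a spin index is the digamma function. At $R_s=0$, the poles of $T$ give the spectrum of Busch *et al.* [22].

We eliminate the molecular field and expand the energy in powers of $T$. Intermediate states degenerate with the initial state are omitted, as in any degenerate perturbation theory. This removes the pole of $\psi$ and leaves a regular part $\tilde\psi$, so that

$$T=-\frac{4\pi}{L}+\frac{4\pi(\tilde\psi-|R_s|\epsilon)}{L^2}+O(L^{-3}).$$

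Terms with two factors of $T$ are independent of $\rho$ at order $L^{-2}$, and terms with more factors are of higher order. The range therefore first enters through a single on-shell collision, with $\epsilon=e_n\omega$.

Let $W_n$ be the mean number of unlike-spin pairs in relative level $n$ in the zeroth-order state. Then

$$\frac{E_N}{\omega}=\mathcal E_N-\frac{\alpha_0}{L}+\frac{c-\rho\,\alpha_1}{L^2}+O(L^{-3}),\qquad \alpha_0=2\sum_nW_n,\quad \alpha_1=2\sum_ne_nW_n,$$

where $c$ is independent of $L$ and $\rho$. Using $\omega\partial_\omega=\partial_L+\rho\partial_\rho$ in Eq. (4), we find that $c$ drops out:

$$\mathcal A=\frac{\alpha_0-2\rho\,\alpha_1}{\mathcal E_NL^2}+O(L^{-3}). \tag{S5}$$

## IV. Pair weights in the oscillator shells

We set $\omega=1$. Let $P_j$ be the projector on shell $j$, and $n_j$ its density. We first consider a pair density matrix $F\otimes F'$, with $F=\sum_jf_jP_j$ and $F'=\sum_jf'_jP_j$.

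In one dimension, $\langle i|e^{iKx}|i\rangle=e^{-K^2/4}L_i(K^2/2)$, where $L_i$ is a Laguerre polynomial. By the Laguerre addition formula, the Fourier transform of $n_j$ is

$$\tilde n_j=e^{-y/2}\sum_{i=0}^{j-1}L_i(y),\qquad y=K^2/2. \tag{S6}$$

Orthogonality gives $2\pi\int n_jn_{j'}=\min(j,j')$; compare Ref. [23]. Since $\sum_nW_n=2\pi\langle\delta(\mathbf r)\rangle$, where $\mathbf r$ is the pair separation,

$$\alpha_0=2\sum_{j,j'}\min(j,j')f_jf'_{j'}. \tag{S7}$$

To find $\alpha_1$, note that $F\otimes F'$ is invariant under the $U(2)$ symmetry of the oscillator. So is its partial trace over the center of mass. By Schur's lemma, that partial trace is a constant on each shell of the relative motion.

The $s$-wave level $n$ lies in a shell with $2n+1$ states, so its energy equals the degeneracy of its shell. Hence $e_nW_n$ is the total weight of that shell. These shells contain precisely the states that are even under exchange of the two positions. It follows that

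$$\alpha_1={\rm Tr}\big[(F\otimes F')(1+{\rm exchange})\big]={\rm Tr}F\,{\rm Tr}F'+{\rm Tr}(FF'). \tag{S8}$$

For closed shells, Eqs. (S7) and (S8) give $\alpha_0=\mathcal E_N$ and $\alpha_1=N(N+1)$.

For an open shell, the zeroth-order ground state maximizes $\int n_\uparrow n_\downarrow$. Let $P_c$ and $n_c$ be the projector and density of the $N_c=p(p-1)/2$ core orbitals. Let $d_\sigma(x)$ be the density operator projected on shell $p$. Using $d_\sigma^2=n_pd_\sigma$, the projected interaction is

$$\int n_\uparrow n_\downarrow=\int n_c^2+\int\Big(n_c+\frac{n_p}{2}\Big)(d_\uparrow+d_\downarrow)-\frac12\int(d_\uparrow-d_\downarrow)^2 .$$

The middle term is a constant. To see this, note that it is diagonal in orbitals $\phi$ of definite angular momentum. The transform of $|\phi|^2$ has the form $e^{-y/2}\sum_{i<p}c_iL_i(y)$. Its value and slope at $y=0$ give $\sum c_i=1$ and $\sum c_i(i+\frac12)=\langle x^2\rangle/2=p/2$. Equation (S6) then yields, for every $\phi$,

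$$2\pi\int\Big(n_c+\frac{n_p}{2}\Big)|\phi|^2=\sum_{i<p}c_i\Big(p-i-\frac12\Big)=\frac p2 .$$

Therefore

$$4\pi\int n_\uparrow n_\downarrow=\mathcal E_N-2\pi\int(d_\uparrow-d_\downarrow)^2 .$$

With real orbitals $\phi_i$ of shell $p$, the paired state

$$\Big[\sum_i\psi^\dagger_\uparrow(\phi_i)\psi^\dagger_\downarrow(\phi_i)\Big]^k|{\rm core}\rangle$$

is annihilated by every $d_\uparrow(x)-d_\downarrow(x)$. It is thus a maximizer, and $\alpha_0=\mathcal E_N$. This first-order energy was obtained by Bekassy and Hofmann [13].

The maximizer is unique, by an argument familiar from flat-band ferromagnetism [24]. Viewed as a matrix between up and down configurations, any maximizer commutes with all $d(x)$. These are the one-body operators $|v_x\rangle\langle v_x|$, with $v_x=(\phi_i(x))_i$. The vectors $v_x$ span the shell and, by analyticity, cannot be split into two orthogonal families. Commutators of the $d(x)$ therefore generate all one-body operators of the shell. Those act irreducibly on $k$-particle states, so the matrix is a multiple of the identity, which is the paired state.

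In this state all choices of $k$ doubly occupied orbitals have equal amplitude. Counting them gives the pair density matrix

$$P_c\otimes P_c+\frac kp(P_c\otimes P_p+P_p\otimes P_c)+\frac{k(k-1)}{p(p-1)}P_p\otimes P_p+\frac{k(p-k)}{p(p-1)}|I\rangle\langle I|,$$

where $|I\rangle=\sum_i|\phi_i\phi_i\rangle$. Equation (S8) covers all terms but the last.

The state $|I\rangle$ has energy $2p$, and its wave function at contact is $n_p(X)$. Term $i$ of Eq. (S6) is a center-of-mass eigenfunction with energy $2i+1$ and squared norm $1/2\pi$. It therefore accompanies relative level $n=p-1-i$ with unit weight. Hence $|I\rangle$ has $W_n=1$ for $n<p$, and $\sum_ne_nW_n=p^2$. Adding all terms,

$$\alpha_1=N_c(N_c+1)+2kN_c+\frac{k(k-1)(p+1)+2pk(p-k)}{p-1}=N(N+1)+2k(p-k).$$

With $\rho=k_F^2|R_s|/\sqrt{8N}$, Eq. (S5) becomes Eq. (7). Expanding Eq. (3) at large $p$ gives Eq. (8).

There are two independent checks. For $N=1$, the pole of Eq. (S4) gives $E_1/\omega=2-2/L-2(\gamma+\rho)/L^2+\dots$, so $\alpha_0=\alpha_1=2$. For $N\to\infty$, the mean collision energy in a local Fermi sea is $k_F^2(x)/4$. Averaging over the Thomas–Fermi profile with weight $n^2$ gives $3k_F^2/16$, and Eq. (S5) then reproduces $s_\infty=3/8$.

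## V. Nonzero temperature

We populate the levels as in an ideal grand-canonical gas. The populations are held fixed when $\omega$ is varied, as appropriate for an isolated cloud. Equations (4) and (S5) then apply to the mean energy.

The pair density matrix is $F\otimes F$, with Fermi occupations $f_j$, and the ideal energy is $2\omega\sum_jj^2f_j$. Equations (S7) and (S8) give

$$\lim_{L\to\infty}L^2\mathcal A=\frac{\sum_{j,j'}\min(j,j')f_jf_{j'}-\rho\big(N^2+\sum_jjf_j^2\big)}{\sum_jj^2f_j}.$$

For large $N$, put $j=\sqrt{2N}\,\varepsilon$ and $f=[e^{(\varepsilon-\mu)/t}+1]^{-1}$, normalized by $\int_0^\infty\varepsilon f\,d\varepsilon=1/2$. The double sum equals $\sum_i(\sum_{j\ge i}f_j)^2$. The ratio thus tends to $(I_1-k_F^2|R_s|/8)/I_2$, where

$$I_1=t^3\int_{-\infty}^{\mu/t}\ln^2(1+e^y)\,dy,\qquad I_2=\int_0^\infty\varepsilon^2f\,d\varepsilon .$$

Up to exponentially small terms, the Sommerfeld expansion gives $\mu^2=1-\pi^2t^2/3$ and $3I_2=\mu^3+\pi^2t^2\mu$. The integrals

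$$\int_0^\infty\ln^2(1+e^{-y})\,dy=\frac{\zeta(3)}{4},\qquad\int_0^\infty y\ln(1+e^{-y})\,dy=\frac{3\zeta(3)}{4}$$

give $3I_1=\mu^3+6\zeta(3)t^3$ to the same accuracy. This is Eq. (10).

## VI. Large effective range

Let $\kappa=1/|R_s|=g^2/4\pi$. By Eq. (S4), the renormalized detuning is $\kappa L=\nu\omega$, and the remaining vacuum self-energy of a molecule is $\kappa\psi(\frac12-\frac{\epsilon}{2\omega})$. We expand in $\kappa/\omega=1/\rho$ at fixed $\nu$.

At zeroth order a molecule costs $(\nu+1)\omega$, so atoms occupy shell $j$ only if $2j-1<\nu$. Suppose that $J$ shells are full, with energy $\mathcal E^{(J)}\omega$, and that the other $M=N-J(J+1)/2$ pairs are molecules in the lowest orbital. Away from the thresholds this state is nondegenerate.

Two processes contribute at order $g^2$. A molecule may dissociate into two empty orbitals, or two atoms may form a molecule. The second process carries a Bose factor $M+1$ for the lowest molecular orbital. Both conserve the center-of-mass state, so the energy denominators are $|e_n-\nu|\omega$. The squared coupling to each relative level is $g^2\omega/2\pi=2\kappa\omega$.

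For a pair in relative level $n$ with its center of mass in the ground state, the $2n$ quanta are shared binomially between the atoms. Define

$$B_n=4^{-n}\sum_i\binom{2n}{i},$$

where $J\le i\le2n-J$ for $n\ge J$, and $2n-J<i<J$ for $n<J$. These are the probabilities that both orbitals are empty, or that both are occupied, respectively. Second-order perturbation theory gives

$$E_N=(\mathcal E^{(J)}+M)\omega+M\kappa L-2\kappa\sum_n\frac{W_n+MB_n}{|e_n-\nu|}+O(\kappa^2/\omega). \tag{S9}$$

Here $W_n\ge0$ refers to the filled shells and vanishes for $n\ge J$. Since $B_n\to1$ exponentially, the sum has the same logarithmic divergence as in vacuum. It is understood with the $\nu$-independent subtraction that defines the digamma function.

We have $\omega^2\partial_\omega^2(\kappa L)=-\kappa$. Inside the sum we may take $\nu\propto1/\omega$ at this order, so that

$$\omega^2\partial_\omega^2\,\frac{1}{|e_n-\nu|}=\frac{2\nu e_n}{|e_n-\nu|^3}.$$

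Equation (4) then yields

$$\rho\mathcal A=-\frac{1}{\mathcal E^{(J)}+M}\left[M+4\nu\sum_n\frac{e_n(W_n+MB_n)}{|e_n-\nu|^3}\right]+O(\rho^{-1}).$$

The leading term is negative for all $\nu\ge0$. For $\nu<1$ we have $J=0$, $M=N$, $W_n=0$ and $B_n=1$, which gives Eq. (9). As $\nu\to-\infty$, the sum in Eq. (9) approaches the integral $1/(4|\nu|)$, so $\Phi\to0$.

The only remaining case is an open shell with $\nu>2p-1$, where $M=0$ and the zeroth-order state is degenerate. The energy is then the minimum of Eq. (S9) over the states of that shell. Each candidate has a strictly negative second derivative in $\omega$, uniformly over those states. Their minimum is therefore strictly concave, and the anomaly is again negative.
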